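# Finding Hamilton cycles in random intersection graphs in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybarczyk proved that, for $\ln n=o(m)$ and $mp^2\le1$, the algorithm HAM with high probability finds a Hamilton cycle in the random intersection graph $\mathcal G(n,m,p)$ in time $O(n^{4+\varepsilon})$, unless some vertex has degree less than two. We reduce the running time to the optimal $O(n)$, for all $m$ and $p$. Our algorithm is randomised, sees only the graph, and never gives a wrong answer. Its expected running time is also $O(n)$ once the expected number of features that a vertex shares with other vertices exceeds an absolute constant. The main tool is an $O(n)$ algorithm for Hamilton cycles in spectral expanders.

## 1 Introduction

Random intersection graphs, introduced by Karoński, Scheinerman and Singer-Cohen (1999), model networks whose links come from shared attributes. In $\mathcal G(n,m,p)$ there are $n$ vertices and $m$ features. Each vertex receives each feature independently with probability $p$, and two vertices are adjacent when they have a common feature. The graph is thus a union of $m$ random cliques, which may be single edges or may contain most of the vertices.

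The threshold for Hamiltonicity in this model was studied by Efthymiou and Spirakis (2005) and Rybarczyk (2011, 2017). Raptopoulos and Spirakis (2005) gave a polynomial algorithm for $m=o(n/\ln n)$ and $p$ just above the connectivity threshold. They also obtained polynomial expected time for constant $p$ and $m\le c\sqrt{n/\ln n}$. The most general algorithmic result we know is Theorem 1 of Rybarczyk (2018). It says that if $\ln n=o(m)$ and $mp^2\le1$, then with probability $1-o(1)$ either the minimum degree $\delta$ is less than two or the algorithm HAM of Bollobás, Fenner and Frieze (1987) succeeds. There HAM receives the value $nmp^2$ and runs in time $O(n^{4+\varepsilon})$.

More is known for the Erdős–Rényi graph $G(n,q)$. Nenadov, Steger and Su (2021) found a Hamilton cycle in time $O(n)$ for $q\ge C\ln n/n$. Anastos (2023) solved the problem with high probability in time $O(n)$ for every $q$, given randomly ordered adjacency lists. Anastos (2022) obtained optimal expected time for $q\ge100\ln n/n$, and the arXiv version also states this for $q\ge5000/n$. These proofs use the independence of the edges, which is not available in $\mathcal G(n,m,p)$. We work instead with spectral properties of the graph.

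Inequalities are asserted for sufficiently large $n$, and smaller $n$ are absorbed into the constants. Constants in the results do not depend on $m$ or $p$.

## 2 Main results

Graphs are given by adjacency lists in arbitrary order. We use a random access machine with words of $O(\ln n)$ bits. Reading a degree, reading a specified entry of a list, and drawing a uniform random integer each take one step. Put
$$d_0=mp\bigl(1-(1-p)^{n-1}\bigr).$$
This is the expected number of features that a given vertex shares with other vertices.

**Theorem 1.** *There are constants $C,c>0$ and a randomised algorithm which, given only a graph, always returns a Hamilton cycle or correctly reports that there is none. For all $n\ge3$, $m\ge1$ and $p\in(0,1)$, its running time $\mathcal T$ on $\mathcal G(n,m,p)$ has the following properties.*

1. *$\Pr\{\delta\ge2\text{ and no Hamilton cycle is returned within }Cn\text{ steps}\}\le Cn^{-3/4}$.*
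2. *If $d_0\ge C$, then $\mathbb E\,\mathcal T\le Cn$.*
3. *In all cases $\mathbb E(\mathcal T/n)^c\le C$.*

**Remark 1.** The order $n$ is optimal, because the cycle has to be written down. For $p=o(1)$ the Hamiltonicity threshold lies at $d_0\sim\ln n$, so part 2 extends far below it. Part 3 says that the algorithm is linear on average, in Levin's sense, for all parameters. Unlike HAM, it uses randomness.

The condition in part 2 can be relaxed in two ways.

**Corollary 2.** *(a) There is a constant $C'$ such that, if the algorithm is also given $m$, then expected time $O(n)$ is attained whenever the expected degree is at least $C'$ or $m\le n/C'$.*

*(b) Suppose that Hamiltonicity can be decided in time $2^{o(n)}$ with error probability at most $1/3$. Then expected time $O(n)$ is attained for all $m$ and $p$, from the graph alone. The only possible error is a false negative, of probability at most $2^{-n}$, and there is no error if the subroutine makes none.*

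**Remark 2.** A very recent preprint of Koana, Kumabe and Nederlof (2026) gives a subexponential algorithm for Hamiltonicity. Granting that result, (b) covers the whole range. Nothing else here depends on it. Without it, we do not prove linear expected time when $m>n/C'$ and the expected degree is below $C'$.

The main tool is the following theorem. A *linear forest* is a union of vertex-disjoint paths, where single vertices count as paths. We write $A_Y$ for the adjacency matrix of $G[Y]$, $J$ for the all-ones matrix, and $\|\cdot\|$ for the Euclidean and operator norms.

**Theorem 3.** *For every $\alpha\in(0,1/10]$ there are $\lambda>0$ and a randomised algorithm with the following property. The input consists of a graph $G$ on a set $V$ of $n$ vertices, a number $d\ge1$, disjoint sets $B,R\subseteq V$ with $|B|\le n/10$ and $\alpha n\le|R|\le n/2$, and a linear forest $F_0\subseteq G[B]$. Let $Y$ be $V$ without the vertices of degree two in $F_0$. Suppose that*

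- **E1** *$\|A_Y-(d/n)J\|\le\lambda d$;*
- **E2** *every vertex of $Y$ has degree at most $d/\alpha$ and has at least $\alpha d$ neighbours in $V_0=V\setminus(B\cup R)$.*

*Then with probability $1-O(1/n)$ the algorithm finds a Hamilton cycle of $G$ in time $O(n)$.*

**Remark 3.** Let $G$ be $d$-regular with $d\ge\ln n$, and let its nontrivial eigenvalues be at most $\lambda d$ in absolute value. Taking $\alpha=10^{-3}$, $B=\emptyset$ and a random set $R$ of density $2\alpha$, we find a Hamilton cycle in time $O(n)$. Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov (2024) proved existence and polynomial time for such graphs, without the bound on $d$.

Our proof of Theorem 3 follows the plan of that paper: rotate a linear forest within two disjoint groups of paths, keep the paths balanced, and finish with a linking structure prepared in advance. We carry out these steps with short random walks and a potential function. Random walks are also used for Hamiltonicity of expanders by Bradač and Janzer (2026). Two-sided searches of geometrically decreasing cost appear in Nenadov et al. (2021) and Anastos (2023). As in Anastos (2022), we combine a fast procedure with a reliable one and cover non-expanding sets by exhaustive search.

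Section 3 fixes notation, and Section 4 establishes the properties of $\mathcal G(n,m,p)$ that we need. Sections 5–7 prove Theorem 3. Theorem 1 is proved in Section 8 and Corollary 2 in Section 9.

## 3 Notation and auxiliary facts

Let $\mathcal W(v)$ be the set of features of a vertex $v$, and $\mathcal V(w)$ the set of vertices with feature $w$. We often identify $w$ with $\mathcal V(w)$. For $U\subseteq V$, the set $N[U]$ consists of $U$ and all its neighbours. Put
$$r=np,\qquad \ell=-\ln(1-p),\qquad \theta=1-(1-p^2)^m,\qquad \bar d=n\theta,\qquad D=m\ell\bigl(1-(1-p)^{n-1}\bigr).$$
Thus $\theta$ is the edge probability. Elementary estimates give
$$D\ge d_0\ge\tfrac13mp\min\{1,r\},\tag{1}$$
$$\theta\le mp^2\le2\theta\quad\text{and}\quad D\le2mp\min\{1,r\}\le4\bar d\qquad\text{if }\theta\le\tfrac12.\tag{2}$$

Besides the inequalities of Chernoff, Harris and Efron–Stein, we use two standard results.

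- A Hamilton cycle in a $k$-vertex graph can be found, or shown not to exist, deterministically in time $2^kk^{O(1)}$ and polynomial space (Karp, 1982). We call this algorithm EXACT.
- Let a class of sets have VC dimension at most $k$, and draw $L\ge k$ independent points from any distribution. With probability at least $1-8(eL/k)^ke^{-L\xi^2/32}$, the empirical frequency of every set in the class is within $\xi$ of its probability. This is the Vapnik–Chervonenkis inequality; see Devroye, Györfi and Lugosi (1996), Chapters 12–13.

## 4 Properties of the random graph

**Lemma 1.** *There is $c_0>0$ such that $\Pr\{\delta\ge1\}\le2\exp(-c_0ne^{-1.01D})$.*

*Proof.* If $(n-1)\ell\ge6$, then $m\ell\le1.01D$. The vertices are featureless independently with probability $e^{-m\ell}$, and the bound follows.

Now let $(n-1)\ell<6$. A vertex $v$ is isolated with probability $(1-d_0/m)^m\ge e^{-D}$, by Bernoulli's inequality. Moreover
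$$\mathbb E\,e^{\deg v}\le\exp\bigl(mp(e^{2(n-1)p}-1)\bigr)\le e^{C_1D}$$
for an absolute constant $C_1$.

Test vertices one at a time, revealing all features that contain the tested vertex and some other vertex. Always test a vertex outside the closed neighbourhood of those already tested. It lies in no revealed feature, and the unrevealed features are conditioned on decreasing events. By Harris' inequality, both estimates above hold conditionally at every test.

Let $j=\lfloor n/(2+2C_1D)\rfloor$. By Markov's inequality the vertices run out within $j$ tests with probability at most $e^{-n/2}$. Hence $\Pr\{\delta\ge1\}\le e^{-n/2}+\exp(-(j+1)e^{-D})$, which suffices. ∎

A *cluster* is a set $U$ such that $|N[U]|<3|U|$ and the edges meeting $U$ form a connected graph on $N[U]$. A cluster of size one is a vertex of degree at most one.

**Lemma 2.** *If $D$ exceeds an absolute constant and $1\le u\le n/1000$, then the expected number of clusters of size $u$ is at most $ne^{-0.9Du}$.*

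*Proof.* Let $U$ be such a cluster and $k=|N[U]|<3u$. Explore $N[U]$ in breadth-first order from one vertex. When processing a vertex, repeatedly select a feature that contains it, meets $U$, and contains undiscovered vertices, and discover these vertices as one block. The shape of the exploration is a plane tree whose children are grouped into consecutive blocks, so there are at most $8^k$ shapes. There are $n$ choices for the first vertex and at most $2^k$ choices of $U$ within $N[U]$.

Every selected feature misses $V\setminus N[U]$. Every other feature misses $U$ or misses $V\setminus N[U]$, which has probability at most
$$b=(1-p)^u+up(1-p)^{n-3u}\le\exp\bigl(-u\ell(1-(1-p)^{n-4u})\bigr)\le e^{-0.99uD/m}.$$
The last step uses the concavity of $x\mapsto1-(1-p)^x$. We take out the factor $b^m$ and use $b\ge(1-p)^u$. A block of $s\ge1$ vertices then contributes at most
$$m\,\frac{n^s}{s!}\,p^{s+1}\,\frac{(1-p)^{n-k}}b\le mp\,\frac{r^se^{-r/2}}{s!}\le2^smp\min\{1,r\}\le(6D)^s.$$
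The expectation is therefore at most $n\sum_{k<3u}(96D)^ke^{-0.99Du}\le ne^{-0.9Du}$. ∎

For positive constants $\gamma,a,\eta,\zeta$ we consider the following properties.

- **P1** For every $S\subseteq V$, all but at most $\gamma n$ vertices have $\theta|S|\pm\gamma\bar d$ neighbours in $S$.
- **P2** No degree exceeds $\bar d/(2a)$.
- **P3** At most $n^{0.1}$ vertices have degree less than $2a\bar d$.
- **P4** No nonempty set of at most $\zeta n$ vertices induces a graph of minimum degree greater than $\eta\bar d/2$.

**Lemma 3.** *For every $\gamma>0$ there is $D_0$ such that, if $D\ge D_0$, then **P1** holds with probability at least $1-10^{-n}$.*

*Proof.* It suffices to show that **P1** fails with probability $e^{-\omega(n)}$ along every sequence of parameters for which $n,D\to\infty$ and $\theta$ converges. Fix a small $\xi>0$. Implicit constants do not depend on $\xi$. The variables $\theta_u=1-(1-p)^{|\mathcal W(u)|}$ are independent and have mean $\theta$.

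Suppose first that $\lim\theta<1$. Then (2) holds with other constants, so $mp\to\infty$, $\bar d\to\infty$, $r=o(\bar d)$ and $\bar d/p=\omega(n)$. We claim that with probability $1-e^{-\omega(n)}$
$$\sum_u|\theta_u-\theta|\le\xi\bar d,\qquad\sum_u|\mathcal W(u)|\le2nmp,\qquad\sum_{w:\,|\mathcal V(w)|>\xi\bar d}|\mathcal V(w)|\le\frac{\xi\bar d}p.\tag{3}$$
We have $\theta_u/\theta\to1$ in probability and $\theta_u/\theta=O(|\mathcal W(u)|/(mp))$. Hence $\mathbb E\exp(x|\theta_u/\theta-1|)\to1$ for every fixed $x$, which gives the first bound. The second is Chernoff's inequality. The third follows because the exponential of its left side has expectation at most
$$\exp\Bigl(m\sum_{s>\xi\bar d}(e^2r/s)^s\Bigr)\le\exp\bigl(mr^22^{-\xi\bar d}\bigr)=e^{o(n)}.$$

Fix $S$ and expose the sets $\mathcal W(v)$ in a fixed order. Suppose that (3) holds for the vertices exposed so far. Let $S'$ be the exposed part of $S$, and let $f$ be the number of neighbours of the next vertex in $S'$. The conditional mean of $f$ is within $\xi\bar d$ of $\theta|S'|$. Ignoring the features with more than $\xi\bar d$ exposed vertices lowers $f$ by at most $\xi\bar d$ in expectation. By the Efron–Stein inequality, what remains has variance at most $p\cdot\xi\bar d\cdot2nmp=O(\xi\bar d^2)$. Thus
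$$\mathbb E\bigl|f-\theta|S'|\bigr|=O(\sqrt\xi\,\bar d).\tag{4}$$

If $\theta\to1$, we use only the first bound of (3). It holds because the variables $|\theta_u-\theta|$ are bounded and have mean $o(1)$. It implies (4), since the nonnegative variable $|S'|-f$ then has conditional mean at most $2\xi n$.

In both cases, the probability that the bounds used hold and $\gamma n/2$ vertices have $|f-\theta|S'||>\gamma\bar d/3$ is at most $2^nO(\sqrt\xi/\gamma)^{\gamma n/2}$. Sum this over all $S$, for the chosen order and for its reverse. As $\xi$ is arbitrary, the lemma follows. ∎

**Lemma 4.** *For every $K$ there is $a\in(0,1/4]$, and for every $\eta>0$ there is then $\zeta>0$, such that if $D\ge0.99\ln n$, then **P2**–**P4** hold with probability $1-O(n^{-K})$.*

*Proof.* **P2** and **P4** are trivial for $\theta>1/2$ when $\zeta\le\eta/4$. In proving them we may therefore use (2), which gives $mp,\bar d\ge0.24\ln n$.

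**P2** By Chernoff's inequality there is $C_1=C_1(K)$ such that, with probability $1-O(n^{-K})$, every vertex has at most $C_1mp$ features. Given its features, such a vertex has binomial degree with mean at most $2C_1\bar d$. A second application of Chernoff's inequality gives **P2** for small $a$.

**P4** Let $j=\lceil\eta\bar d/40\rceil$. Some feature has at least $j$ vertices with probability at most $mr^2(er/j)^{j-2}=n^{-\omega(1)}$, because $mr^2\le n^2$ and $r/j=O(1/\ln n)$.

Suppose that a set $S$ of size $s$ violates **P4**. In increasing or in decreasing order, half of its vertices have at least $\eta\bar d/4$ earlier neighbours in $S$. Expose $S$ in that order, stopping if a vertex has more than $C_1mp$ features or a feature reaches $j$ vertices. The number of earlier neighbours of the next vertex is at most a sum of independent variables, each at most $\eta\bar d/40$, of total mean at most $2C_1\bar ds/n$. By Chernoff's inequality it reaches $\eta\bar d/4$ with probability at most $(8eC_1s/(\eta n))^{10}$. For small $\zeta$ the union bound is
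$$\sum_{\eta\bar d/2<s\le\zeta n}\binom ns2^{s+1}\Bigl(\frac{8eC_1s}{\eta n}\Bigr)^{5s}=n^{-\omega(1)}.$$

**P3** First let $\bar d\ge\ln^2n$. For a small constant $b>0$, the relative entropy form of Chernoff's inequality gives
$$\Pr\{|\mathcal W(v)|\le bmp\}\le\exp\bigl(-(1-2b-b\ln(1/b))m\ell\bigr)\le n^{-0.98}.$$
These events are independent, so at most $n^{0.1}$ of them occur, with probability $1-n^{-\omega(1)}$. We have $1-(1-p)^{bmp}\ge b(1-(1-p)^{mp})\ge b\theta$. So, with the same probability, all other vertices have degree at least $b\bar d/2$.

Now let $\bar d<\ln^2n$. Then $p=o(1)$ and $D=(1+o(1))mp(1-e^{-r})$. Fix a set $S$ of $s=\lceil13K\rceil$ vertices. Let $f$ count the features meeting $S$, and let $g=|N[S]\setminus S|$. With probability $1-n^{-\omega(1)}$ we have $f\le mp\ln n$, and then $pf=o(1)$. Put $y=\min\{0.995r,6\}$ and $x=-\ln(1-y/r)$. For such $f$,
$$\mathbb E(e^{-xg}\mid f)\le e^{-(1-o(1))yf}.$$
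The expectation of the right side is at most $\exp(-(1-o(1))smp(1-e^{-y}))\le e^{-0.994sD}$. Also $x\bar d\le200ymp=O(D)$. For small $a$ we obtain $\Pr\{g\le2as\bar d\}=O(n^{-0.98s})$. The expected number of $s$-sets of vertices of degree below $2a\bar d$ is thus $O(n^{0.02s})$. By Markov's inequality, **P3** fails with probability $O(n^{-0.08s})$. ∎

## 5 Random rotations

In Sections 5–7 the graph is fixed and satisfies the assumptions of Theorem 3. Put $\kappa=\alpha^2/10$ and $\beta=\kappa^2/4$. Choose a small $\varepsilon>0$, then a large $h_0$, and finally a small $\lambda$. Write $\rho=\lambda/\alpha$. For a *scale* $h\in[h_0,n]$ set
$$t=\lceil\varepsilon\ln h\rceil,\qquad\Gamma=h^{1/10000},\qquad L=\lceil nh^{-2/5}\rceil.$$
We choose $\varepsilon$ so that $\beta^{-10t}\le\Gamma$. Our walks will have at most $t$ steps, so losing a constant factor at each step costs only a small power of $h$.

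Let $e(S,T)$ count the ordered adjacent pairs in $S\times T$. By **E1**,
$$\bigl|e(S,T)-d|S||T|/n\bigr|\le\lambda d\sqrt{|S||T|}\qquad(S,T\subseteq Y).\tag{5}$$
Applied to a vertex and its neighbours in $V_0$, this gives $d\ge\min\{n/2,\alpha/(4\lambda^2)\}$. So $d$ is large.

Let $F$ be a linear forest on a subset of $Y$, whose edges need not belong to $G$. An *$F$-walk from* $S\subseteq Y$ is a random sequence $x_0,u_1,x_1,u_2,x_2,\dots$ generated as follows.

- The vertex $x_0$ is uniform in $S$.
- The *pivot* $u_i$ is a uniform $G$-neighbour of $x_{i-1}$. If $u_i\notin V(F)$, the walk dies and is discarded.
- A fair coin chooses $x_i$ among the two $F$-neighbours of $u_i$, a missing neighbour being replaced by $u_i$ itself.

If $F$ is the edgeless forest on $Y$, then $x_i=u_i$ and the walk is called *plain*.

Let $\mu$ be a nonnegative vector on $Y$ of total mass $|\mu|$, and let $\mu'$ be its image after one step, taken at the pivot or at the new vertex. The passage from $u_i$ to $x_i$ is doubly stochastic, so **E1** and **E2** give
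$$\|\mu'\|\le\frac{|\mu|}{\alpha\sqrt n}+\rho\|\mu\|.\tag{6}$$
By iteration and the Cauchy–Schwarz inequality, for $Z\subseteq Y$ and $i\ge1$,
$$\Pr\bigl\{\{u_i,x_i\}\cap Z\ne\emptyset\bigr\}\le2\sqrt{|Z|}\Bigl(\frac2{\alpha\sqrt n}+\frac{\rho^i}{\sqrt{|S|}}\Bigr).\tag{7}$$

A pair $(S,I)$ with $I\subseteq V(F)$ is *admissible* if two conditions hold. First, $n/(2h)\le|S|\le n/\sqrt h$. Second, every vertex that lies in $S$, or can follow a pivot from $I$, has at least a $\kappa$ fraction of its neighbours in $I$.

A *rule* prescribes the outcome of each coin as a function of the walk so far. Given $I$, a rule and a forbidden set $Z$, a walk is *regular* if it obeys the rule, its pivots lie in $I$, we have $u_i,x_i\notin Z$ for $i\ge1$, and the sets $\{x_0\},\{u_1,x_1\},\{u_2,x_2\},\dots$ are pairwise disjoint.

**Lemma 5.** *(a) If $(S,I)$ is admissible and $|Z|\le10|S|$, then for any rule a walk of length $t$ is regular with probability at least $\beta^t$.*

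*(b) Take independent plain walks of length $t$ from distinct vertices $x_0,y_0$, where $(\{x_0\},I)$ and $(\{y_0\},I)$ are admissible. With probability at least $\beta^t$, their $2t+2$ vertices are distinct, all pivots lie in $I$, and no two of the vertices whose indices differ by at least $\alpha d/100$ have a common neighbour in $Y$.*

*Proof.* We use the counting method of Rosenfeld (2020). Let $q_j$ be the probability that the requirements hold up to step $j$. Given that they hold up to step $j-1$, step $j$ uses only pivots from $I$ and obeys the rule with probability at least $2\beta$.

Given the first $i$ steps, a conflict between steps $i$ and $j$ means that step $j$ hits a specified set of $O((j-i)^2)$ vertices. Indeed, the last condition of (b) excludes at most $2(d/\alpha)^2$ vertices, and only when $d\le100(j-i)/\alpha$. We apply (7) to the walk restarted at step $i$, and also to $Z$. This gives
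$$q_j\ge2\beta q_{j-1}-O(1)\sum_{i<j}(j-i)\rho^{j-i}q_i-O(t^2h^{-1/4}),$$
with constants depending only on $\alpha$. Suppose that $q_i\ge\beta q_{i-1}$ for $1\le i<j$. Then $q_i\le\beta^{i+1-j}q_{j-1}$ and $q_{j-1}\ge\beta^t$. Each subtracted term is at most $\beta q_{j-1}/2$, so $q_j\ge\beta q_{j-1}$. ∎

A *sample* $\mathbf x$ is a walk whose length is uniform in $\{1,\dots,t\}$. We write $x^*$ for its last vertex. Its *target* is a uniform $G$-neighbour of $x^*$.

Consider two independent walks $\mathbf x,\mathbf y$, possibly for different forests, whose starting sets have at least $n/(2h)$ vertices. Let $\mathcal X,\mathcal Y$ be families of walks closed under taking initial segments. Suppose that every walk has a *trace*, a set of at most $t+1$ objects that can only grow as the walk is extended. The pair is *good* if $\mathbf x\in\mathcal X$, $\mathbf y\in\mathcal Y$ and the two traces are disjoint.

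**Lemma 6.** *Suppose that walks of length $t$ form a good pair with probability at least $\beta^{3t}$, and let $|Z|\le3L$. Then with probability at least $1/(\Gamma n)$ two samples form a good pair, $x^*,y^*\notin Z$, and the target of $\mathbf x$ is $y^*$. This remains true if we also prescribe the parities of both lengths.*

*Proof.* Put $b=\beta^4$ and colour the objects red or blue at random. By averaging, there is a colouring for which, at length $t$,
$$\Pr\{\mathbf x\in\mathcal X\text{ with red trace}\}\cdot\Pr\{\mathbf y\in\mathcal Y\text{ with blue trace}\}\ge\beta^{3t}4^{-t-1}\ge b^t.$$
Let $\mu_i(v)$ be the probability that $x_i=v$ and the first $i$ steps form a member of $\mathcal X$ with red trace. The masses $m_i=|\mu_i|$ are non-increasing and at least $b^t$.

Choose $j\in\{1,\dots,t\}$ of the prescribed parity to maximise $m_jb^{-2j}$. The maximum is at least $b^{2-t}\ge1$. Hence $j\ge t/2-1$, and $m_i\le m_jb^{-2(j-i+1)}$ for all $i<j$. By (6),
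$$\|\mu_j\|\le\sum_{i<j}\frac{\rho^{j-1-i}m_i}{\alpha\sqrt n}+\rho^j\sqrt{\frac{2h}n}\le\frac{C_2|\mu_j|}{\sqrt n},\qquad C_2=\frac3{\alpha b^4}.$$
Here we used $h\le e^{t/\varepsilon}$ and the choice of $\lambda$. In the same way we obtain a vector $\nu_{j'}$ for $\mathbf y$, and $|\mu_j||\nu_{j'}|\ge b^t$.

As $C_2\sqrt{3L/n}\le1/2$, both vectors keep half of their mass outside $Z$. A given neighbour of $x^*$ is the target with probability at least $\alpha/d$. By **E1**, the required probability is at least
$$\frac1{t^2}\cdot\frac{\alpha|\mu_j||\nu_{j'}|}n\Bigl(\frac14-\lambda C_2^2\Bigr)\ge\frac1{\Gamma n}.\qquad∎$$

We find such pairs by the following *search*. Draw $2L$ samples $\mathbf y$, and store at each vertex the first one that ends there. Draw $L$ samples $\mathbf x$ and process them in order. Each is offered to a test, first alone and then, if rejected, together with the walk stored at its target. The test may depend on a state, which changes only when something is accepted.

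**Lemma 7.** *Let $g\le n/h$. Suppose that in every state reachable by fewer than $g$ acceptances one of the following holds.*

- *(i) A sample $\mathbf x$ alone is accepted with probability at least $1/\Gamma$.*
- *(ii) For every $Z$ with $|Z|\le2L$, with probability at least $1/(\Gamma n)$ an independent pair of samples is accepted, $y^*\notin Z$, and $y^*$ is the target of $\mathbf x$.*

*Then the search reaches $g$ acceptances with probability at least $1-\exp(-n^{0.1})$.*

*Proof.* Expose a stored walk only when its last vertex becomes a target. Let $\nu(z)=\Pr\{y^*=z\}$. Before a given trial, let $Z$ consist of the earlier targets and the vertices with $\nu(z)>1/L$.

At least $L$ samples $\mathbf y$ are unexposed. They are conditionally independent, and are known only not to end at certain earlier targets. So a particular walk of probability $\pi$ that ends at $z\notin Z$ is stored with conditional probability at least
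$$\bigl(1-(1-\nu(z))^L\bigr)\,\pi/\nu(z)\ge L\pi/2.$$
In either case the trial succeeds with conditional probability at least $L/(2\Gamma n)$. Since $L^2/(2\Gamma n)\ge\max\{2g,n^{0.19}\}$, Chernoff's inequality completes the proof. ∎

Walks act on linear forests by *rotations*. Let $x_0$ be an end of a path, which we call *active*. Step $i$ deletes $u_ix_i$ and adds $x_{i-1}u_i$, and the path ending at $x_i$ becomes active. If the pivot lies off the active path, it is *external*, and either of its neighbours in the forest may serve as $x_i$. Otherwise $x_i$ must be its neighbour on the side of $x_{i-1}$, as in Pósa (1976). All our rules make this choice, so we specify them only for external pivots. The whole walk raises the degree of $x_0$ by one, lowers that of $x^*$ by one, and preserves all other degrees.

## 6 Covering by few paths

Let every vertex of $Y$ select a large constant number of random neighbours, and let $G_0$ be the resulting graph. By (5) and a union bound, with probability $1-e^{-n}$
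$$G_0\text{ has an edge between any two disjoint subsets of }Y\text{ of size at least }n/(10h_0).\tag{8}$$
We assume this from now on.

**Lemma 8.** *Let $M$ be a matching on $Y_1\subseteq Y$, not necessarily contained in $G$. Suppose that every vertex of $Y_1$ has at least $\alpha d/2$ neighbours in a set $I\subseteq Y_1\setminus V(M)$. With probability $1-O(1/n)$ we can find in time $O(n)$ a spanning linear forest of $G[Y_1]\cup M$ that contains $M$ and has at most $n^{0.01}$ paths.*

*Proof.* Extend $M$ greedily to a maximal linear forest using edges of $G_0[Y_1]$. This takes time $O(n)$ if each end of a path stores the other end. By (8) there are at most $n/(4h_0)$ paths.

To *trim at scale $h$* means to cut every path with more than $h^2$ vertices, at edges outside $M$, into pieces with between $h^2/3$ and $h^2$ vertices. After trimming at scale $h_0$ we have at most $n/h_0$ paths.

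We now proceed in rounds. A round starts with a forest $F$ with $k>n^{0.01}$ paths and uses the scale $h=n/k$. All paths have at most $h^2$ vertices, and $\Gamma^{100}\le k$. Let $S$ be the set of ends of $F$, so that $k\le|S|\le2k$. All walks in the round are $F$-walks from $S$, drawn before the forest is changed.

*Weights.* A *token* is the vertex $x_i$ of an independent walk, with $i$ uniform in $\{0,\dots,t\}$. A walk that has died gives no token. Make $L$ attempts to draw a token, and put
$$w(v)=\frac1h+\frac kL\cdot(\text{number of tokens at }v).$$
The total weight is at most $2k$. Unions of at most $k$ subpaths of $F$ form a class of VC dimension at most $2k$. So with probability at least $1-e^{-k}$, every such union $T$ satisfies
$$\Pr\{x_i\in T\text{ for some }0\le i\le t\}\le(t+1)\bigl(w(T)/k+h^{-0.1}\bigr).\tag{9}$$
Fix such tokens. For a linear forest $F'$ define
$$\Phi(F')=\sum_{Q\text{ a path of }F'}\Bigl(\Gamma^3-\sqrt{w(Q)}\Bigr).$$
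This potential falls when light paths are merged and when weight is spread more evenly. We will use
$$\sqrt x+\sqrt y-\sqrt{x+y}\ge\tfrac12\sqrt x\qquad(0\le x\le y).\tag{10}$$

*Moves.* Run the search with the current forest $F'$ as the state, until $g=\lfloor k/(150t)\rfloor$ moves have been accepted. For one walk, the test performs its rotations. For a pair, it performs the rotations of both walks and adds $x^*y^*$. The move is *legal* if every operation keeps a linear forest and every deleted edge is present and lies outside $M$.

A legal move is accepted if it lowers $\Phi$ by at least $2\Gamma$ when square roots are rounded to integers, which are read from a table. The rounding error is $O(t)$. So accepted moves lower $\Phi$ by at least $\Gamma$, and legal moves that lower it by $3\Gamma$ are accepted. Rejected moves are undone.

After each accepted move we trim at scale $h$. This does not raise $\Phi$, by (10) and $\sqrt{h/3}\ge2\Gamma^3$. A move involves at most $2t+2$ paths, so the move and its trimming change edges at no more than $30t$ vertices. We call these vertices *touched*. At most $k/5$ vertices are touched in the round.

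*Progress.* We check the hypothesis of Lemma 7. Put $\tau_i=(100^{i+1}\Gamma)^2$, so that $\tau_t\le\Gamma^4$. Let $S'$ consist of the untouched vertices of $S$ whose path in $F'$ has weight at most $\tau_0$. Then $|S'|\ge k-k/5-4k/\tau_0\ge k/2$, and $(S',I)$ is admissible.

Forbid $S$ and the touched vertices. Each pivot of a regular walk then still has its two $F$-neighbours when it is reached. For an external pivot $u$ on a path $Q$, the rule chooses the neighbour in the lighter component of $Q-u$. By Lemma 5, a walk of length $t$ starts in $S'$ and is regular with probability at least $\beta^t/4$. Such a walk is a legal move.

Let $w_i$ be the weight of the active path after step $i$. By (10), a step with an external pivot lowers $\Phi$ by at least
$$\tfrac12\sqrt{w_i}-\sqrt{w_{i-1}}.\tag{11}$$
Other steps change neither $\Phi$ nor the active weight. Call a regular walk from $S'$ *light* if $w_i\le\tau_i$ at all its steps.

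If the walk is not light, stop it at the first $i$ with $w_i>\tau_i$. By (11), this segment lowers $\Phi$ by at least $\frac12\sqrt{\tau_i}-\sum_{j<i}\sqrt{\tau_j}\ge3\Gamma$. So if such walks have probability at least $\beta^t/8$, then (i) holds, since $\beta^t/(8t)\ge1/\Gamma$.

Otherwise light walks of length $t$ have probability at least $\beta^t/8$. Let the trace of a walk be the set of paths of $F'$ that it meets. Fix a light walk $\mathbf x$. From each path in its trace take the two maximal end segments of weight at most $\tau_t$, and let $T$ be their union. Then $T$ is a union of at most $k$ subpaths of $F$, and $w(T)\le(2t+2)\Gamma^4$.

Suppose that a light walk $\mathbf y$ meets a path $Q$ of this trace, for the first time at step $i$. Until then $Q$ is intact, so the active path after step $i$ is an end segment of $Q$. Hence $y_i\in T$. By (9) this has probability at most
$$(t+1)\bigl((2t+2)\Gamma^4/k+h^{-0.1}\bigr)\le\beta^t/16.$$
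Thus two walks are light and have disjoint traces with probability at least $\beta^{2t}/128\ge\beta^{3t}$, and Lemma 6 applies.

Two such walks act on disjoint sets of paths, so adding $x^*y^*$ is legal. By (11) each walk raises $\Phi$ by at most $2\Gamma^2$, while the new edge lowers it by at least $\Gamma^3-\Gamma^2$. The move is accepted, and (ii) holds.

*Running time.* Let $k'\le2k$ be the number of paths at the end of the round. By the Cauchy–Schwarz inequality,
$$\Gamma^3k'-2k\le\Phi(F')\le\Gamma^3k-g\Gamma\le\Gamma^3k-3k.$$
So $k'\le(1-\Gamma^{-3})k$, and the scale doubles within $O(\Gamma^3)$ rounds.

Store each path in a balanced tree that supports splitting, joining and reversal, and records numbers of vertices and tokens. During a trial no path has more than $(2t+2)h^2$ vertices, so an operation costs $O(\ln h)$. A round, including the removal of its tokens and stored walks, costs $O(L\ln^2h)$. The total time is
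$$O(n)+\sum_{h=2^jh_0}O\bigl(\Gamma^3\,nh^{-2/5}\ln^2h\bigr)=O(n).$$
The failure probabilities of the at most $n$ rounds sum to $O(1/n)$. ∎

## 7 Proof of Theorem 3

We set aside a long path $P$ and a small linking graph $H$, and cover the other vertices by Lemma 8. We then use rotations in $P$ to lead the ends of the covering paths to $H$. Outside the application of Lemma 8, the scale is $h=n$.

### The long path

Run depth-first search in $G_0[R]$, as in Ben-Eliezer, Krivelevich and Sudakov (2012). At some moment the finished and the unvisited vertices are equally many, and no edge of $G_0$ joins the two sets. By (8), the stack is then a path $P$ with at least $\alpha n/2$ inner vertices. Denote its ends by $a_1,a_2$.

For the analysis, let $I_P$ initially be the set of inner vertices of $P$. Call $v\in Y$ *poor* if it has fewer than $\alpha d/8$ neighbours in $I_P$. Repeatedly delete from $I_P$ a $P$-neighbour of a poor vertex. While $|I_P|\ge\alpha n/4$, inequality (5) allows at most $16\lambda^2n/\alpha$ poor vertices. Poor vertices stay poor, so at most twice as many deletions occur. The process therefore stops with at most $16\lambda^2n/\alpha$ poor vertices, none of which is a $P$-neighbour of $I_P$.

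### Short connections

To route many disjoint paths we reserve neighbours for vertices in danger of being cut off. This technique is due to Aggarwal et al. (1996); see also Draganić, Krivelevich and Nenadov (2022).

We build a graph $H\subseteq G[Y]$ of maximum degree at most five, starting from the two vertices $a_1,a_2$. We maintain a set $W$ with $V(H)\subseteq W\subseteq Y$, some of whose vertices are *served*, subject to the following conditions.

- **H1** Every served vertex has at least five *children*, which are neighbours of it in $W\cap V_0$. No vertex has two parents, and the parent relation has no cycles.
- **H2** If a child belongs to $H$, then so does the edge to its parent.
- **H3** Every unserved vertex of $Y$ has at most $\alpha d/4$ neighbours in $W$.

Initially $W=\{a_1,a_2\}$ and no vertex is served. We will always have $|W|\le n^{0.05}$. We use the following consequence of (5): if $S,T\subseteq Y$, $|T|\le\alpha n/8$, and every vertex of $S$ has at least $\alpha d/4$ neighbours in $T$, then
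$$|S|\le|T|/100.\tag{12}$$

Suppose that we *insert* into $W$ a subset of $V_0\setminus W$ in which no vertex of $Y$ has more than $\alpha d/4$ neighbours. Let $V'$ be the set $V_0\setminus W$ just after the insertion. Every unserved vertex of $Y$ has at least $\alpha d/2$ neighbours in $V'$.

As long as some vertex violates **H3**, we serve it and put it into $W$. Meanwhile we maintain, by augmenting paths, an assignment of six private neighbours in $V'$ to each newly served vertex, and we put the assigned vertices into $W$. Hall's condition holds by (12), and the set of assigned vertices only grows. At the end they become children. The cycles of the parent relation are disjoint and use only new arcs. Deleting their arcs restores **H1**.

Every served vertex has more than $\alpha d/4$ neighbours in $W$, so by (12) there are at most $|W|/100$ of them. Each accounts for at most seven vertices of $W$. Hence $|W|$ never exceeds twice the number of inserted vertices, counting $a_1,a_2$.

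No vertex violates **H3** unless $d<4|W|/\alpha$. In that case the lists of vertices of $Y$ have length $O(|W|)$, and violations are found by reading the lists of $W$. All this bookkeeping takes time $O(|W|^3)$.

We can now perform two operations.

*Adding a vertex.* Insert a uniform vertex of $V_0\setminus W$ and put it into $H$.

*Joining distinct vertices $u,v$ of degree at most four in $H$ by a path of prescribed parity.* If $u$ is served, then by **H2** it has a child outside $H$. Descend through children outside $H$ until an unserved vertex $u'$ is reached. If $u$ is unserved, put $u'=u$. Obtain $v'$ from $v$ in the same way. The two descents are disjoint by **H1**.

By **H3**, Lemma 5(b) applies to $u',v'$ with $I=V_0\setminus W$. Use Lemma 6 with vertex sets as traces, and Lemma 7 with $g=1$. The search finds a $u'$–$v'$ path of the required parity with at most $2t$ inner vertices. These lie in $V_0\setminus W$, and no vertex of $Y$ has more than $\alpha d/4$ neighbours among them, because $2(\alpha d/100+1)\le\alpha d/4$. The test has to check this last condition only when $d=O(t)$, so the search takes time $n^{0.6+o(1)}$. Insert the inner vertices, and add the path and both descents to $H$.

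### The linking graph

Add $\lceil n^{0.02}\rceil$ vertices, called *ordinary ports*, and two further vertices $a_3,a_4$. The vertices $a_1,\dots,a_4$ are the *special ports*. As $|V_0\setminus W|\ge n/3$, with probability $1-O(1/n)$ at least three quarters of the ordinary ports are not poor.

For each ordered pair of distinct ports $y,y'$, add a vertex $[y,y']$. For each $y$, join $y$ and all the vertices $[y,y']$ consecutively into a path starting at $y$. Then join each $[y,y']$ to $[y',y]$. The resulting graph $H_0$ has maximum degree three. Any disjoint pairs of ports are linked in $H_0$ by disjoint paths that contain no other ports.

Next give each non-special vertex $v$ of $H_0$ an absorber, of the kind used by Montgomery (2019). Add a vertex and join it to $v$ twice, with different parities. This creates an odd cycle
$$v,\ b,\ c_1,\dots,c_j,\ b',\ c'_j,\dots,c'_1.$$
Join $c_i$ to $c'_i$ for each $i$, and write $\sim$ for these joining paths. The two $b$–$b'$ paths
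$$b\,c_1\sim c'_1\,c'_2\sim c_2\,c_3\cdots b'\qquad\text{and}\qquad b\,v\,c'_1\sim c_1\,c_2\sim c'_2\,c'_3\cdots b'$$
cover the same vertices, except that only the second contains $v$.

Finally, join the absorbers in a chain from $a_3$ to $a_4$. For every set $T$ of non-special vertices of $H_0$, there is now an $a_3$–$a_4$ path whose inner vertices are exactly $T\cup(V(H)\setminus V(H_0))$.

An operation inserts at most $2t$ vertices. Thus $|W|$ is $O(n^{0.04}t)$ after building $H_0$, $O(n^{0.04}t^2)$ after the odd cycles, and $O(n^{0.04}t^3)$ at the end. The construction takes time $o(n)$.

### Covering the remaining vertices

Start with $F_0$. Process the served vertices outside $H\cup P$, parents before children, and add edges from each of them to its children until it has degree two. These children lie outside $H\cup P$ by **H1** and **H2**, and they are isolated when attached. We therefore obtain a linear forest on $V\setminus V(H\cup P)$.

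Let $Y_1\subseteq Y$ be its set of vertices of degree at most one. Let $M$ match the two ends of each of its nontrivial paths. No vertex of $Y_1$ is served, so Lemma 8 applies with $I=V_0\setminus W$. It gives a forest $F\supseteq M$ on $Y_1$ with at most $n^{0.01}$ paths.

### Leading the ends to ports

We modify $F$ and a second forest $F_P$, initially equal to $P$, and add *crossing edges* between them. We maintain two conditions.

- A vertex of $Y_1$ has at most one crossing edge, and if it has one, its degree in $F$ is one.
- Each path of $F_P$ runs from a *root* to a *tip*. The roots are $a_1$ and the ordinary ports used so far. The tips are $a_2$ and the ends of the crossing edges in $P$, all distinct.

A vertex of $Y_1$ is *open* if its degree, counting crossing edges, is less than two. While open vertices remain, we run a search with the following walks.

The walk $\mathbf x$ is an $F$-walk from the set of open vertices, with pivots required to lie in $I$. We forbid the isolated vertices of $F$, all of which are open. At an external pivot the rule chooses any $F$-neighbour. By Lemma 5, the walk is regular with probability at least $\beta^t$.

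The walk $\mathbf y$ is a $P$-walk from the set of unused ordinary ports. It acts on $F_P$, with its starting port as a one-vertex active path. We forbid $a_1,a_2$ and the $O(n^{0.01}t)$ vertices of $P$ whose edges have been changed. At an external pivot the rule chooses the neighbour on the side of the root, so the active path always starts at a root. At least half of the starting ports are not poor, and they form an admissible pair with $I_P$. Hence $\mathbf y$ is regular with probability at least $\beta^t/2$. This bound remains valid if we allow all pivots in $P$, so the algorithm need not know $I_P$.

Apply Lemma 6 with empty traces, adding the ends of $F$ to $Z$, and then Lemma 7. In time $n^{0.6+o(1)}$ we find regular walks such that $x^*y^*\in E(G)$ and $x^*$ is not an end of $F$. Perform both sequences of rotations and add the crossing edge $x^*y^*$. Both conditions are preserved. Counting crossing edges, one open vertex gains an edge and all other degrees in $Y_1$ are unchanged. So at most $2n^{0.01}$ searches are needed.

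At the end, every path of $F$ continues at both ends to roots. Replace the edges of $M$ by the paths they represent. We obtain disjoint paths whose inner vertices are exactly $V\setminus V(H)$, and whose ends are $a_1,a_2$ and the used ordinary ports. Link these paths and the chain from $a_3$ to $a_4$ cyclically through $H_0$. Then absorb the unused vertices of $H_0$ into the chain. The result is a Hamilton cycle, found in time $O(n)$ with probability $1-O(1/n)$. ∎

## 8 Proof of Theorem 1

Let $K$ be a large absolute constant, specified below, and take $a$ from Lemma 4. Choose $\alpha\le\min\{a/4,e^{-40/a}/8\}$ and take $\lambda<1$ from Theorem 3. Put $\eta=a\lambda^2/100$ and take $\zeta\le\eta/4$ from Lemma 4. Finally choose $\gamma$ small and $D_0$ large. All these constants may be taken rational.

Let $d$ be the median degree of the input graph, and let $X_0$ be the set of vertices with degree outside $[ad,d/a]$. Both are computed in time $O(n)$. Under **P1** we have $d=(1\pm\gamma)\bar d$, and
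$$\text{for every }S\subseteq V,\text{ all but at most }\gamma n\text{ vertices have }d|S|/n\pm3\gamma d\text{ neighbours in }S.\tag{13}$$

### Obtaining the spectral bound

Alon et al. (2010) showed that small discrepancy yields a spectral bound after a few vertices are deleted. We need the following version.

**Lemma 9.** *Assume (13), and let $Y\subseteq V\setminus X_0$. In polynomial time one can either verify **E1** or find a nonempty subset of $Y$, of size at most $\zeta n$, that induces a graph of minimum degree greater than $\eta d$.*

*Proof.* Put $E=A_Y-(d/n)J$. Gaussian elimination on $\lambda^2d^2\,\mathrm{Id}-E^2$ either verifies **E1** or produces a vector $x$ with $\|Ex\|>\lambda d\|x\|$. For the analysis assume $\|x\|=1$. Take a constant $\Lambda\ge4/\lambda$ with $(1+1/(a\eta))/\Lambda^2\le\zeta$. Let $T=\{v:|x_v|>\Lambda/\sqrt n\}$, so that $|T|\le n/\Lambda^2$. Let $z$ be the restriction of $x$ to $T$.

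By (13), $\|E\mathbf 1_S\|^2\le2\gamma nd^2/a^2$ for every $S\subseteq Y$. The vector $(x-z)\sqrt n/\Lambda$ is a convex combination of differences of two indicator vectors. Hence $\|E(x-z)\|\le\lambda d/4$ for small $\gamma$. Also $\|(d/n)Jz\|\le d/\Lambda\le\lambda d/4$. Therefore $\|A_Yz\|>\lambda d/2$.

Let $T'$ consist of $T$ and the vertices of $Y$ with more than $\eta d$ neighbours in $T$. Then $|T'|\le\zeta n$. Repeatedly delete vertices of degree at most $\eta d$ from $G[T']$. If anything remains, it is the required set.

Otherwise the edges of $G[Y]$ meeting $T$ can be oriented with all out-degrees at most $\eta d$. The matrix of this orientation has row sums at most $\eta d$ and column sums at most $d/a$, so its norm is at most $d\sqrt{\eta/a}$. This gives $\|A_Yz\|\le2d\sqrt{\eta/a}=\lambda d/5$, a contradiction. ∎

### Covering exceptional vertices

The procedure COVER receives a set $X$ and has three steps.

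1. Maintain a maximum assignment in which each $x\in X$ receives at most three vertices of $N[\{x\}]$ and no vertex is assigned twice. Let $B$ consist of $X$ and the assigned vertices. We update by augmenting paths, so $B$ only grows, and $|B|\le4|X|$. While a vertex outside $X$ has more than $ad/4$ neighbours in $B$, add it to $X$. Give up if $|X|>n/1000$.

2. Let $U\subseteq X$ be the set reachable by alternating paths from the members of $X$ that received fewer than three vertices. By maximality, every vertex of $N[U]$ is assigned to a member of $U$. The components of the graph formed by the edges meeting $U$ thus split $U$ into clusters $U'$ with disjoint sets $N[U']$. For each $U'$, find a linear forest on $N[U']$ in which all vertices of $U'$ have degree two. If there is none, report that $G$ is not Hamiltonian.

3. Regard the vertices assigned to $x\in X\setminus U$ as its children. They lie outside $N[U]$. Delete the arcs on cycles of this relation, including loops, which leaves each $x$ at least two children. Process $X\setminus U$, parents before children, adding edges from each vertex to its children until it has degree two.

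A negative answer in step 2 is correct: since $N[U']\ne V$, the edges of a Hamilton cycle that meet $U'$ would form the required forest. To find the forest, add one vertex to $G[N[U']]$, make the vertices outside $U'$ a clique, and run EXACT. This takes time $O(10^{|U'|})$.

If COVER completes step 3, it returns a linear forest $F_0\subseteq G[B]$. The corresponding set $Y$ of Theorem 3 avoids $X$, and each of its vertices has at most $ad/4$ neighbours in $B$.

### The algorithm

If $\delta<2$, report that there is no Hamilton cycle. Otherwise interleave the steps of EXACT and the following two procedures, and stop at the first answer.

- **FAST.** Run COVER on $X_0$. Then repeat the following: put each vertex outside $B$ into $R$ independently with probability $2\alpha$, and run the algorithm of Theorem 3 up to its time bound.
- **SLOW.** Start with $X_1=\emptyset$. While Lemma 9 finds a set in $V\setminus(X_0\cup X_1)$, add that set to $X_1$. Let $R_0$ consist of the first $\lceil2\alpha n\rceil$ vertices, and let $X_2$ consist of the vertices with fewer than $ad/2$ neighbours outside $R_0$. Run COVER on $X_0\cup X_1\cup X_2$. Then repeatedly run the algorithm of Theorem 3, up to its time bound, with $R=R_0\setminus B$.

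We store every edge together with its position in an adjacency list, so a proposed cycle can be verified in time $O(n)$. The answer is therefore always correct, and always $\mathcal T=O(3^n)$.

**Lemma 10.** *There is an absolute constant $K$ such that $\mathbb E\,\mathcal T^2=O(n^K)$ whenever $D\ge D_0$.*

*Proof.* By Lemma 3, the failure of **P1** contributes $O(9^n10^{-n})$. Assume **P1** and consider SLOW. By (13), $|X_0|,|X_2|\le\gamma n$.

Every vertex of $X_1$ has more than $\eta d$ neighbours in $X_1$. By (13), $|X_1|\le\eta n/2$ therefore implies $|X_1|\le\gamma n$. Since $X_1$ grows by at most $\zeta n$ vertices at a time, it never exceeds $\gamma n$.

Similarly, while $|X|\le5\gamma n$ in COVER, at most $\gamma n$ vertices have more than $ad/4$ neighbours in $B$. Hence $|X|\le4\gamma n$ throughout. So COVER either gives an answer or produces an input satisfying the assumptions of Theorem 3. In the latter case the number of repetitions has bounded second moment.

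Apart from these repetitions and the treatment of clusters, SLOW takes polynomial time, with an exponent that does not depend on our constants. By Lemma 2, the time spent on clusters has second moment
$$O\Bigl(n^2\sum_{u\ge1}100^u\,ne^{-0.9Du}\Bigr)=O(n^3).\qquad∎$$

**Lemma 11.** *Let $D\ge0.99\ln n$. Assume **P1**–**P4**, and that no cluster has size between $2K$ and $n/1000$. Then the call of COVER in FAST takes time $O(n)$ and does not give up. Unless it gives a negative answer, each repetition in FAST succeeds with probability $1-O(1/n)$.*

*Proof.* By **P2** and **P3**, all degrees are at most $d/a$ and $|X_0|\le n^{0.1}$. By **P4**, a set of $s\le\zeta n$ vertices spans at most $\eta ds$ edges. After $j$ additions to $X$, counting the edges in $B$ gives
$$jad/8\le4\eta d(|X_0|+j).$$
So $j\le|X_0|$, and $|B|=O(n^{0.1})$.

A search for an augmenting path reads at most $|B|+1$ entries of each list. Vertices with more than $ad/4$ neighbours in $B$ exist only if $d=O(|B|)$, and they are then found from the lists of $B$. Thus step 1 takes time $O(n+|B|^3)=O(n)$. Each cluster takes constant time.

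Lemma 9 and **P4** give **E1**. Every vertex of $Y$ has at least $ad/2$ neighbours outside $B$, and $d\ge0.2\ln n$ by (2). At least half of these neighbours fall into $R$ with probability at most $(8\alpha)^{ad/4}\le n^{-2}$. So **E2** and the bounds on $|R|$ hold with probability $1-O(1/n)$, and Theorem 3 applies. ∎

*Proof of Theorem 1.* For part 1, if $D\le0.99\ln n$, then $\Pr\{\delta\ge2\}=n^{-\omega(1)}$ by Lemma 1. Otherwise, by Lemmas 2–4, with probability $1-O(n^{-0.78})$ properties **P1**–**P4** hold and no cluster has size between $2$ and $n/1000$. If also $\delta\ge2$, then COVER meets no cluster. By Lemma 11, FAST finds a Hamilton cycle in time $O(n)$ with probability $1-O(1/n)$.

For part 2, we have $D\ge d_0\ge D_0$. Let $\mathcal E$ be the event $\{\delta\ge2\}$ if $D\le0.99\ln n$, and otherwise the event that the assumptions of Lemma 11 fail. By Lemmas 1–4, $\Pr(\mathcal E)=O(n^{-K})$. On every graph outside $\mathcal E$ the expected running time is $O(n)$. By Lemma 10 and the Cauchy–Schwarz inequality,
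$$\mathbb E\,\mathcal T\le O(n)+\sqrt{\mathbb E\,\mathcal T^2\cdot\Pr(\mathcal E)}=O(n).$$

This argument used only $D\ge D_0$, so in that range part 3 follows from Jensen's inequality. For $D<D_0$, Lemma 1 gives an absolute constant $c_1>0$ with
$$\Pr\{\delta\ge2\}\le2e^{-c_1n}.\tag{14}$$
Since $\mathcal T=O(n)$ when $\delta<2$ and $\mathcal T=O(3^n)$ always, part 3 holds with $c=\min\{1,c_1/2\}$. ∎

## 9 Proof for bounded $d_0$

We now prove Corollary 2. Interleaving a fourth procedure preserves the bound $\mathbb E\,\mathcal T=O(n)$ for $D\ge D_0$. For $D<D_0$, by (14) it is enough that this procedure finishes in time $O(e^{c_1n})$.

For (b), reduce the error of the assumed algorithm by $O(n)$ repetitions. Then construct a cycle by deleting edges one at a time as long as Hamiltonicity is preserved. Give a negative answer if the result is not a Hamilton cycle. This takes time $2^{o(n)}$.

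For (a), suppose that $D<D_0$ and $\bar d>3D_0$. Since $\bar d\le mpr$, inequality (1) forces $r>1$ and $mp\le3D_0$. Hence $m/n=(mp)^2/(nmp^2)\le9D_0^2/\bar d$. In both cases of (a) we may therefore assume that $m/n$ is at most a small constant. The next lemma uses the familiar correspondence between Hamilton cycles and closed trails through cliques; compare Lampis, Makino, Mitsou and Uno (2018).

**Lemma 12.** *Let $G$ be a Hamiltonian intersection graph with $m$ features, and let $F$ be any spanning linear forest of $G$. Some Hamilton cycle contains all but at most $5m$ edges of $F$.*

*Proof.* Take a Hamilton cycle $v_1\dots v_n$ and features $w_i\supseteq\{v_i,v_{i+1}\}$. View $v_i$ as an edge $w_{i-1}w_i$. This gives a connected multigraph with even degrees on a set $\mathcal D$ of features. Fix a spanning tree and repeatedly delete cycles, including loops, that use no tree edge. At most $2m$ edges remain, and they correspond to a set $S\subseteq V$.

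For each $v\notin S$ fix a feature $f(v)\in\mathcal D$ of $v$. Delete the at most $4m$ edges of $F$ that meet $S$. To each remaining edge $uv$ assign the vector $\mathbf 1_{f(u)}+\mathbf 1_{f(v)}\in\mathbb F_2^{\mathcal D}$. The sum of all these vectors equals the sum of at most $m$ of them. Delete the corresponding edges, so that the remaining vectors sum to zero.

Now view each remaining path of $F-S$, with ends $u,v$, as an edge $f(u)f(v)$. Together with the edges given by $S$, these form a connected multigraph with even degrees. An Euler tour of it gives the required cycle. ∎

If $\delta\ge2$, a maximal linear forest has at most $m$ paths, because ends of different paths share no feature. Try all ways of deleting at most $5m$ of its edges. For each, use EXACT to decide whether the at most $6m$ remaining paths can be joined into a cycle, representing each path by at most three vertices. By Lemma 12 this decides Hamiltonicity. The time is
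$$\sum_{j\le5m}\binom nj\,2^{18m}\,n^{O(1)}=O(e^{c_1n})$$
when $m/n$ is small enough. This proves Corollary 2. ∎

## References

- A. Aggarwal, A. Bar-Noy, D. Coppersmith, R. Ramaswami, B. Schieber and M. Sudan. Efficient routing in optical networks. *J. ACM* 43, 1996.
- N. Alon, A. Coja-Oghlan, H. Hàn, M. Kang, V. Rödl and M. Schacht. Quasi-randomness and algorithmic regularity for graphs with general degree distributions. *SIAM J. Comput.* 39, 2010.
- M. Anastos. Solving the Hamilton cycle problem fast on average. *FOCS*, 919–930, 2022. arXiv:2111.14771.
- M. Anastos. Fast algorithms for solving the Hamilton cycle problem with high probability. *SODA*, 2286–2323, 2023.
- I. Ben-Eliezer, M. Krivelevich and B. Sudakov. The size Ramsey number of a directed path. *J. Combin. Theory Ser. B* 102, 2012.
- B. Bollobás, T. I. Fenner and A. M. Frieze. An algorithm for finding Hamilton paths and cycles in random graphs. *Combinatorica* 7, 1987.
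- D. Bradač and O. Janzer. Hamiltonicity of regular sublinear expanders. arXiv:2605.15043, 2026.
- L. Devroye, L. Györfi and G. Lugosi. *A Probabilistic Theory of Pattern Recognition*. Springer, 1996.
- N. Draganić, M. Krivelevich and R. Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. *Trans. Amer. Math. Soc.* 375, 2022.
- N. Draganić, R. Montgomery, D. Munhá Correia, A. Pokrovskiy and B. Sudakov. Hamiltonicity of expanders: optimal bounds and applications. arXiv:2402.06603, 2024.
- C. Efthymiou and P. G. Spirakis. On the existence of Hamiltonian cycles in random intersection graphs. *ICALP*, 2005.
- M. Karoński, E. R. Scheinerman and K. B. Singer-Cohen. On random intersection graphs: the subgraph problem. *Combin. Probab. Comput.* 8, 1999.
- R. M. Karp. Dynamic programming meets the principle of inclusion and exclusion. *Oper. Res. Lett.* 1, 1982.
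- T. Koana, S. Kumabe and J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
- M. Lampis, K. Makino, V. Mitsou and Y. Uno. Parameterized edge Hamiltonicity. *Discrete Appl. Math.* 248, 2018.
- R. Montgomery. Spanning trees in random graphs. *Adv. Math.* 356, 2019.
- R. Nenadov, A. Steger and P. Su. An $O(n)$ time algorithm for finding Hamilton cycles with high probability. *ITCS*, 2021.
- L. Pósa. Hamiltonian circuits in random graphs. *Discrete Math.* 14, 1976.
- C. Raptopoulos and P. Spirakis. Simple and efficient greedy algorithms for Hamilton cycles in random intersection graphs. *ISAAC*, 2005.
- M. Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. *Electron. J. Combin.* 27, 2020.
- K. Rybarczyk. Sharp threshold functions for random intersection graphs via a coupling method. *Electron. J. Combin.* 18, 2011.
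- K. Rybarczyk. The coupling method for inhomogeneous random intersection graphs. *Electron. J. Combin.* 24, 2017.
- K. Rybarczyk. Finding Hamilton cycles in random intersection graphs. *Discrete Math. Theor. Comput. Sci.* 20(1), #8, 2018. arXiv:1702.03667.
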